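\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathscr W}
\newcommand{\M}{\mathcal M}
\newcommand{\NL}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Smooth Classification of Circle Maps with a Flat Spot and Degenerate Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $C^3$ circle maps with a flat interval whose critical exponents $\ell_\pm\ge1$ satisfy $1/\ell_-+1/\ell_+\ge 1$. For every irrational rotation number, a single real number decides whether two such maps are $C^1$ conjugate on their non-wandering sets. This includes the phase transition curve, and in particular the quadratic maps. In the interior of this region of exponents, and for almost every rotation number, two real numbers decide $C^{1+\beta}$ conjugacy. The proof shows that renormalization follows an explicit order preserving recursion in the plane.
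\end{abstract}

\section{Introduction}
Circle maps with a flat interval $U$ arise as return maps of Cherry flows \cite{MSMM}. Near the two endpoints of $U$ they behave like powers, with critical exponents $\ell_-,\ell_+\ge1$. We write $\W$ for the class of $C^3$ maps with given exponents and given irrational rotation number $\rho=1/(a_0+1/(a_1+\cdots))$, see Subsection \ref{class}. The non-wandering set $K_f$ of $f\in\W$ is a Cantor set, and any two maps $f,\tilde f\in\W$ are conjugate on these sets by a canonical homeomorphism $h:K_f\to K_{\tilde f}$. The rigidity problem asks when $h$ is smooth.

The geometry of $K_f$ is measured by the scalings
$$\alpha_n=\frac{|B_n|}{|B_n|+|f^{-q_n}(U)|},$$
where the $q_n$ are the closest return times and $B_n$ is the interval between $U$ and $f^{-q_n}(U)$. The geometry is called degenerate if $\alpha_n\to0$. For equal exponents, a transition from degenerate to bounded geometry at the exponent $2$ was found in \cite{GJSTV}, see also \cite{P}. Degeneration is also known when one exponent equals $1$, see \cite{VT,G}, and on the square $[1,2]^2$, see \cite{T2}. For the Fibonacci rotation number, Palmisano and Tangue \cite{PT} found a transition curve $\Gamma$ in the plane of exponents. Their equation for it simplifies to $\sigma=1$, where
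$$\sigma=\frac1{\ell_-}+\frac1{\ell_+}.$$
For $\sigma>1$ they obtained degeneration when the flat interval is large, and they expected it for all maps.

Smooth classifications have been limited to the Fibonacci rotation number. Martens and Palmisano \cite{MP} treated equal exponents in $(1,2)$, and Tangue \cite{T1} treated the square $(1,2)^2$. These papers allow corners on the forward orbit of $U$ and find three invariants. The relation between bi-Lipschitz and $C^1$ conjugacy is studied in \cite{TO}. The example of \cite{MP} and the Fibonacci unimodal map \cite{LM} are among the sources of the Rigidity Conjecture \cite{MPW}, which predicts, for bounded combinatorics, that rigidity classes have finite codimension.

We solve the $C^1$ classification problem on the whole closed region $\sigma\ge1$, with no condition on the rotation number.

\paragraph{Theorem A.} Let $\sigma\ge1$ and let $\rho$ be any irrational number. There is a continuous function $G:\W\to\R$, whose image is an interval unbounded from above, such that for $f,\tilde f\in\W$ the following are equivalent:
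\begin{enumerate}
\item $G(f)=G(\tilde f)$,
\item $h$ extends to a $C^1$ diffeomorphism of the circle,
\item $h$ is bi-Lipschitz,
\item $\alpha_n(\tilde f)/\alpha_n(f)\to1$.
\end{enumerate}

One more number governs the H\"older continuity of the derivative. The arithmetic condition below holds for all $\rho$ of bounded type and for almost every $\rho$.

\paragraph{Theorem B.} Let $\ell_\pm>1$, $\sigma>1$ and $\log\log(a_n+2)=o(n)$. There is a continuous map $\Theta:\W\to\R^2$, whose image has non-empty interior, such that $h$ extends to a $C^{1+\beta}$ diffeomorphism for some $\beta>0$ if and only if $\Theta(f)=\Theta(\tilde f)$.

\bigskip
We also find the rate of degeneration. Put $\ell_n=\ell_+$ for $n$ even and $\ell_n=\ell_-$ for $n$ odd. Let $\Lambda_0=\Lambda_1=1$ and
\begin{equation}\label{linear}
\Lambda_{n+1}=\frac{1+\ell_n^{-1}+\dots+\ell_n^{1-a_n}}{\ell_{n+1}}\,\Lambda_n+\ell_{n-1}^{-a_{n-1}}\Lambda_{n-1}.
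\end{equation}
Recursions of this form occur as inequalities in \cite{GJSTV,T2}.

\paragraph{Theorem C.} Let $\rho$ be any irrational number and let $f\in\W$.
\begin{itemize}
\item[-] If $\sigma=1$, then $\log(1/\alpha_n)$ is comparable to $\sum_{k=2}^n\min\{a_k,\log k\}$.
\item[-] If $\sigma>1$, then $G_u(f)=\lim\Lambda_n^{-1}\log(1/\alpha_n)$ exists in $(0,\infty)$. The conditions of Theorem A are equivalent to $G_u(f)=G_u(\tilde f)$. They are also equivalent to $h$ and $h^{-1}$ being H\"older with every exponent less than one.
\end{itemize}

In particular the expectation of \cite{PT} holds for our smooth maps. Moreover the unstable coefficient introduced there, which $G_u$ extends up to normalization, is a complete $C^1$ invariant.

The proof has three steps. First we follow the Liouville measure of pairs of preimages of $U$. Its balance from one level to the next forces degeneration when $\sigma\ge1$. Then we show that renormalization follows the explicit recursion (\ref{model}), with errors that do not depend on the $a_n$. This requires a comparison of almost parabolic orbits. That idea comes from the rigidity theory of critical circle maps \cite{dFdM,KT,GMdM}, and we prove the version needed here. Finally, the recursion preserves order, so that two of its orbits either stay apart or converge to each other exponentially fast.

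We make no claim for $\sigma<1$. The $C^{1+\beta}$ classification on $\Gamma$ is not addressed, and we do not prove that the level sets of $G$ and $\Theta$ are submanifolds.

\paragraph{Standing notation.} The letters $c,C$ denote positive constants which may change from line to line. We write $A\asymp B$ if $c\le A/B\le C$. The length of an interval $A$ is $|A|$, and $\NL g=g''/g'$. Objects attached to $\tilde f$ carry a tilde. We always assume $\sigma\ge1$.

\section{Class of Maps and Dynamical Partitions}
This section introduces the maps, the cross-ratio estimate and the combinatorics.

\subsection{The class of maps}\label{class}
The class $\W$ consists of the continuous non-decreasing circle maps $f$ of degree one and rotation number $\rho$ such that:
\begin{itemize}
\item[-] $f$ takes a constant value $v$ on an open arc $U$, and it is $C^3$ with positive derivative outside $\overline U$;
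\item[-] on a closed outer neighborhood of the left, respectively right, endpoint of $U$, the function $|f-v|^{1/\ell_-}$, respectively $|f-v|^{1/\ell_+}$, is $C^3$ with non-zero derivative.
\end{itemize}
After an affine change of coordinates the circle is $\R/L\Z$ and $U=(1,L)$. Let $Q$ be the increasing homeomorphism of $[0,1]$ with $Q'$ proportional to $x^{\ell_+-1}(1-x)^{\ell_--1}$. Then
$$f=v+L\,Q\circ\psi\quad\text{on }[0,1],\qquad \psi\in\mathrm{Diff}^3([0,1]).$$
The rotation number is continuous, and as a function of $v$ it is monotone and strictly increasing at irrational values. So each pair $(L,\psi)$ determines exactly one $v$, and does so continuously. We give $\W$ the topology of these pairs. It is connected.

We call $f$ \emph{normalized} if $|f-v|=\kappa_\pm\operatorname{dist}(\cdot,U)^{\ell_\pm}$ near the endpoints of $U$. Any map can be normalized by a $C^3$ conjugacy supported near these endpoints, and locally this can be done continuously in $f$. Such a conjugacy changes $\alpha_n$ by a factor tending to one. We therefore work with normalized maps.

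In Sections 2 and 3 all constants are \emph{uniform}. They depend only on the exponents, on $C^3$ bounds for $\psi^{\pm1}$, and on lower bounds for $|U|$ and for the size of the neighborhoods where $f$ is a pure power.

\subsection{Cross-ratios}
For an interval diffeomorphism $g$ put
$$S_g(x,y)=\partial_x\partial_y\log\frac{g(x)-g(y)}{x-y}=\frac{g'(x)g'(y)}{(g(x)-g(y))^2}-\frac1{(x-y)^2}.$$
This kernel satisfies $S_{g\circ k}(x,y)=S_g(kx,ky)k'(x)k'(y)+S_k(x,y)$. It is bounded if $g$ is $C^3$ on a compact interval. It is non-negative if $g$ has non-negative Schwarzian derivative, see \cite[Chapter IV]{dMvS}. The latter applies to $Q^{-1}$, because $\NL Q$ is non-increasing. Hence, if an interval $T$ contains none of the points $f(U),\dots,f^i(U)$, the diffeomorphisms $g_j=f^{-j}|_T$ satisfy
\begin{equation}\label{kernel}
S_{g_i}(x,y)\ge-C\sum_{j=1}^ig_j'(x)g_j'(y).
\end{equation}
For disjoint intervals $A,B$ with convex hull $T$, define the cross-ratio and the Liouville measure
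$$\chi(A,B)=\frac{|A||B|}{|T|\operatorname{dist}(A,B)},\qquad \M(A,B)=\int_A\int_B\frac{dx\,dy}{(x-y)^2}=\log(1+\chi(A,B)).$$
Integrating (\ref{kernel}) over $(T\setminus B)\times(T\setminus A)$ gives
\begin{equation}\label{cri}
\chi(g_iA,g_iB)\ge\chi(A,B)\exp\Big(-C\sum_{j=1}^i|g_j(T\setminus B)|\,|g_j(T\setminus A)|\Big).
\end{equation}
By concavity the same inequality holds for $\M$.

\subsection{Dynamical partitions}
Let $q_0=0$, $q_1=1$, $q_{n+2}=a_nq_{n+1}+q_n$, and let $\theta_0=1$, $\theta_1=\rho$, $\theta_{n+2}=\theta_n-a_n\theta_{n+1}$. Let $\pi$ be the monotone semiconjugacy from $f$ to the rotation, with $\pi(U)=0$. The \emph{gaps} are the intervals $U_k=f^{-k}(U)$, $k\ge0$, and $K_f$ is the complement of their union. The next lemma is classical for Cherry flows \cite{MSMM}. We include the usual shortest interval argument in order to cover all exponents.

\begin{lem}\label{cantor}
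The only non-trivial fibers of $\pi$ are the closures of the gaps.
\end{lem}
\begin{proof}
Suppose that $J=\pi^{-1}(t)$ is non-trivial and $t+i\rho\ne0$ for all $i\ge0$. The points $t+i\rho$, $0\le i<q_{n+1}$, have spacings between $\theta_n$ and $2\theta_n$. Let $J_k$ be the shortest of the corresponding intervals $J_i=f^i(J)$. Let $T_k\supset J_k$ be the convex hull of its two neighbors, and $T_i=f^{i-k}(T_k)$ for $0\le i\le k$. No point lies in more than five of the $T_i$.

Both components of $T_k\setminus J_k$ are at least as long as $J_k$. Pull them back. The steps with $v\notin T_{i+1}$ lower their cross-ratio by a bounded total factor, by (\ref{cri}). There are at most five other steps. At such a step the preimage of one component contains $U$. The other one keeps a definite size relative to $J_i$, because $f^{-1}$ is quasisymmetric on $(v,v+L)$. So both components of $T_0\setminus J$ have length at least $c|J|$. This is absurd, since $T_0$ shrinks to $J$ as $n\to\infty$.

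In particular $\pi^{-1}(\rho)=\{v\}$, and therefore $\pi^{-1}(-k\rho)=\overline{U_k}$.
\end{proof}
Thus $K_f$ is a Cantor set, and $h$ is the order preserving homeomorphism with $\tilde\pi\circ h=\pi$. Moreover, the length $\delta_n$ of the longest component of the complement of $U_0\cup\dots\cup U_{q_n-1}$ decreases to zero.

The following facts are read off from the rotation. The closed interval $B_n$ between $U$ and $U_{q_n}$ projects to the arc from $0$ to $(-1)^n\theta_n$. It lies on the side of $U$ with exponent $\ell_n$, and $B_0=[0,1]$. For $i<q_{n+1}$ the map $f^{-i}$ is a diffeomorphism on $U\cup B_n\cup U_{q_n}$. The complement of the first $q_n+q_{n+1}$ gaps consists of the \emph{bridges of level $n$},
$$f^{-i}(B_n),\quad 0\le i<q_{n+1},\qquad\text{and}\qquad f^{-i}(B_{n+1}),\quad 0\le i<q_n.$$
Those of the second kind are also bridges of level $n+1$. With $a=a_n$, the bridge $B_n$ splits, starting from $U$, into
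\begin{equation}\label{split}
B_{n+2},\ H_1,\ I_1,\ H_2,\ \dots,\ H_a,\ I_a,
\end{equation}
where $H_j=U_{q_{n+2}-(j-1)q_{n+1}}$ and $I_j=f^{-(q_{n+2}-jq_{n+1})}(B_{n+1})$. The other bridges of the first kind split into the preimages of these intervals. Note that $H_{a+1}=U_{q_n}$ and $f^{jq_{n+1}}(U)\in I_j$.

\section{The asymptotics of renormalization}
In this section we reduce the return maps $f^{q_{n+1}}|_{B_n}$ to a recursion in two real variables. Put $m_n=\log(1/\alpha_n)$ and $r_n=|B_n|$.

\subsection{Asymptotics of the scalings}
\begin{prop}\label{deg}
For every $R>0$ there are $\delta,c,C>0$ with the following property. If $\delta_N<\delta$, $n>N$ and $m_n\le R$, then $m_N\le Ce^{-c(n-N)}$. In particular $\alpha_n\to0$, locally uniformly on $\W$.
\end{prop}
\begin{proof}
For a gap $H$ near $U$, let $m(H)$ be its length in the coordinate $\log\operatorname{dist}(\cdot,U)$. Thus $m(U_{q_n})=m_n$. Consider any level $n\ge N$, and write $\ell=\ell_n$, $\ell'=\ell_{n+1}$ and $a=a_n$. Put
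$$y_n=\M(fU_{q_{n+1}},fU_{q_n}),\qquad M_j=\M(fU_{q_{n+1}},fH_j),\qquad S=\sum_{j=1}^aM_j.$$
Then $M_1=y_{n+1}$ and $M_{a+1}=y_n$.

For $1\le j\le a$, the pair $(fU_{q_{n+1}},fH_j)$ is the preimage of $(U,H_{j+1})$ under $f^{q_{n+1}-1}$. The sum in (\ref{cri}) is $O(\delta)$, because its first factors add up to at most $2$ and its second factors are at most $2\delta$. Also $\M(U,H_{j+1})=m(H_{j+1})(1+O(\delta))$. Hence, with $\eta=O(\delta)$,
\begin{equation}\label{mass1}
m(H_{j+1})\le(1+\eta)M_j.
\end{equation}
In the coordinates $x=v-e^s$, $y=v+e^t$, the Liouville measure is $ds\,dt/(4\cosh^2\frac{s-t}2)$. The integral of this density over a set of values of $t$ of measure $\mu$ is at most $\tanh(\mu/4)<1$. Since $f$ multiplies logarithmic lengths by the exponent,
\begin{equation}\label{mass2}
M_j\le\ell\,m(H_j),\qquad S+y_n\le\vartheta\,\ell'm_{n+1},\qquad\text{where }\ \vartheta=\tanh\Big(\frac\ell4\sum_{j=1}^{a+1}m(H_j)\Big).
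\end{equation}
Summing (\ref{mass1}) we get $m_n+(S-y_{n+1})/\ell\le(1+\eta)S$. The hypothesis $\sigma\ge1$ says that $1-1/\ell\le1/\ell'$. So the numbers $\Phi_n=m_n+y_n/\ell_{n+1}$ satisfy
$$\Phi_n\le\Big(\frac1{\ell'}+\eta\Big)(S+y_n)+\frac{y_{n+1}}\ell\le\Phi_{n+1}-\big(1-(1+\ell'\eta)\vartheta\big)m_{n+1}.$$
By (\ref{mass1}) and (\ref{mass2}) we also have $\Phi_{n+1}\asymp m_{n+1}$ and $\sum_jm(H_j)\le m_{n+2}+2\ell'm_{n+1}$.

Fix $R'$ and take $\delta$ small in terms of $R'$. Then $\Phi_n\le2\Phi_{n+1}$ always holds. If $\Phi_{n+1},\Phi_{n+2}\le2R'$, then $\vartheta$ is bounded away from $1$ and $\Phi_n\le(1-c)\Phi_{n+1}$. By downward induction, $\Phi_n\le R'$ implies $\Phi_N\le2R'(1-c)^{n-N-1}$. Taking $R'=CR$ proves the first statement. The second follows because $\delta_N$ and $m_N>0$ are continuous in $f$.
\end{proof}

\subsection{Asymptotics of the distortions}
\begin{lem}\label{dist}
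If $n\ge1$, $\alpha_n\le1/2$ and $0\le i<q_{n+1}$, then
$$|f^{-i}(B_n)|\le C\alpha_n\min\{|U_i|,|U_{i+q_n}|\},\qquad |\NL f^{-i}|\le C\alpha_n/r_n\ \text{ on }B_n.$$
In particular $K_f$ has Lebesgue measure zero.
\end{lem}
\begin{proof}
Let $T=U\cup B_n\cup U_{q_n}$ and $g_j=f^{-j}|_T$. We have $\chi(U,U_{q_n})\ge c/\alpha_n$, and the sum in (\ref{cri}) is bounded. This gives the first estimate. It implies $\sum_{j<q_{n+1}}|g_j(B_n)|\le C\alpha_n$, and so $K_f$ has measure zero.

For $x\in B_n$ and an endpoint $e$ of $T$,
$$\int_x^eS_{g_i}(x,y)\,dy=\frac1{e-x}-\frac{g_i'(x)}{g_i(e)-g_i(x)}-\frac12\NL g_i(x).$$
Using both endpoints, (\ref{kernel}) and $|g_j(T)|\le1$ for $j\geq1$, we obtain
$$|\NL g_i(x)|\le\frac2{\operatorname{dist}(x,\partial T)}+C\sum_{j=1}^ig_j'(x)\le\frac{C\alpha_n}{r_n}+C\sum_{j=1}^ig_j'(x).$$
Integration over $B_n$ shows that all the $g_j$ have bounded distortion there. Hence $g_j'\le C|g_j(B_n)|/r_n$, and the second estimate follows.
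\end{proof}

\subsection{The model}
Fix $n$ and write $\ell=\ell_n$ and $a=a_n$. For $\gamma>0$ let
$$P(z)=1+\gamma z^\ell,\qquad Z_{n,j}=P^j(0),\qquad\Pi_{n,j}=(P^{j-1})'(1),$$
and put $Z_n=Z_{n,a}$ and $\Pi_n=\Pi_{n,a}$. The parameter
$$x=\log\big(\gamma Z_n^{\ell-1}\big)$$
has derivative at least one with respect to $\log\gamma$. We regard all these quantities as functions of $x\in\R$, and define
$$Y_n=x+\log Z_n,\qquad J_n=\log\frac{\ell_n\Pi_n}{Z_n},\qquad X_n=J_n+\frac{Y_n}{\ell_{n+1}},\qquad W_n=\frac{\log\gamma}{\ell_n}=\frac{Y_n}{\ell_n}-\log Z_n.$$
The \emph{model} is the recursion
\begin{equation}\label{model}
\xi_{n+1}=X_n(\xi_n)+W_{n-1}(\xi_{n-1}),\qquad n\ge1.
\end{equation}
Each $Z_{n,j}$ is non-decreasing in $x$. So is $J_n$, because the chain rule gives $\Pi_n/Z_n=\prod_{j=2}^a\ell(1-1/Z_{n,j})$. Moreover
\begin{equation}\label{balance}
X_n+W_n=x+(\sigma-1)Y_n+J_n.
\end{equation}
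Hence $X_n$ and $W_n$ are increasing diffeomorphisms of $\R$. With $p_*=1/\max\ell_\pm$, they satisfy
\begin{equation}\label{mono}
X_n'\ge p_*,\qquad0<W_n'\le1,\qquad X_n'+W_n'\ge\sigma.
\end{equation}

The next lemma compares a perturbed orbit with the model orbit of the same length. Its constants depend on $\ell$ but not on $a$.

\begin{lem}\label{passage}
Let $a\ge2$, $F(z)=\varphi(z^\ell)$ and $z_j=F^j(0)$, where $z_1>0$ and $\varphi$ is an increasing $C^2$ diffeomorphism from $[0,z_{a-1}^\ell]$ onto $[z_1,z_a]$. Suppose that
$$|\NL\varphi^{-1}|\le\eps/z_a,\qquad\big|x-\log(\varphi'(0)z_a^{\ell-1})\big|\le\eps,$$
and that $x=\log\varphi'(0)$ if $\ell=1$. If $\eps$ is small and $x$ is large, then for $1\le j\le a$
$$\frac{z_j-z_{j-1}}{z_1}=\big(Z_{n,j}(x)-Z_{n,j-1}(x)\big)e^{O(\eps)},\qquad(F^{j-1})'(z_1)=\Pi_{n,j}(x)e^{O(\eps)}.$$
\end{lem}
\begin{proof}
Write $\Delta_j=z_{j+1}-z_j$ and $b_j=(F^{j-1})'(z_1)$. If $\ell=1$, both $\Delta_j/\Delta_{j-1}$ and $F'(z_j)$ equal $\exp(x+O(\eps z_{j+1}/z_a))$. The errors add up to $O(\eps)$, since $z_{j+1}\ge2z_j$. From now on let $\ell>1$.

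\emph{Step 1: a path to the model.} Rescale $z$ so that $\varphi'(0)=1$. Then $z_a$ is large, $\varphi'=1+O(\eps)$ and $(1+u)|\varphi''(u)|\le C\eps$. Extend $\varphi$ affinely to $[0,\infty)$. Now $F$ is strictly convex. After another rescaling by $1+O(\eps)$, we may assume that $\varphi'(z^\ell)=1$ at the point where $F'(z)=1$. This point is then $z_*=\ell^{-1/(\ell-1)}$, and
$$F(z)=z+\mu+V(z)+E(z),\qquad V(z)=z^\ell-z-z_*^\ell+z_*,\qquad\mu=F(z_*)-z_*.$$
Here $|E|\le C\eps\min\{|z^\ell-z_*^\ell|,|z^\ell-z_*^\ell|^2\}\le C\eps V$. We have $\mu>0$, since the orbit passes $z_*$.

For $0\le s\le1$ let $F_s=z+\mu(s)+V+sE$. Choose $\mu(s)>0$ so that $\log F_s^a(0)$ interpolates linearly between $x/(\ell-1)$ and $\log z_a$. This determines a $C^1$ function $\mu(s)$, because $F_s^a(0)$ has derivative at least one in $\mu$ and is at most $z_*$ for $\mu=0$. Each $F_s$ is increasing and convex, $F_1=F$, and $F_0$ is linearly conjugate to the map $P$ with parameter $x$.

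In Steps 2 and 3, the symbols $z_j,\Delta_j,b_j$ refer to $F_s$, and a dot denotes $d/ds$. We have $|\dot z_a|\le C\eps z_a$, $z_1\ge c$, $|E(z_i)|\le C\eps\Delta_i$ and
\begin{equation}\label{var}
\frac{\dot z_j}{b_j}=\sum_{i=0}^{j-1}\frac{\dot\mu+E(z_i)}{b_{i+1}}.
\end{equation}
Convexity gives $\Delta_{j-1}/\Delta_0\le b_j\le\Delta_j/\Delta_1$.

\emph{Step 2: $|\dot\mu|\le C\eps\Delta_i$ for all $i$.} Fix a large constant $R$, and let $k\le a$ be the first index with $z_k\ge R$. For $j\ge k$ we have $z_{j+1}\ge2z_j$ and $z_{j+1}\le z_j+(1+C\eps)z_j^\ell$. Hence $z_jF_s'(z_j)/z_{j+1}\ge(1+\ell)/2$, so $z_j/b_j$ decreases geometrically. Therefore
\begin{equation}\label{outer}
\frac{z_a}{b_a}+\sum_{i=j}^{a-1}\frac{\Delta_i}{b_{i+1}}\le C\frac{z_j}{b_j},\qquad j\ge k.
\end{equation}
If $k=1$, then (\ref{var}) with $j=a$ and (\ref{outer}) give $|\dot\mu|\le C\eps z_1\le C\eps\Delta_i$.

If $k>1$, the points $z_1,\dots,z_k$ lie in a fixed compact subset of $(0,\infty)$. So $\Delta_0\asymp\Delta_1\asymp1$, consecutive $\Delta_j$ are comparable, and $b_{j+1}\asymp\Delta_j\asymp\mu+(z_j-z_*)^2$ for $j<k$. For $1\le j<k$ we have $F_s(z)-z\asymp\Delta_j$ on $[z_j,z_{j+1}]$. Each such interval thus contributes an amount comparable to one to $\int dz/(\mu+(z-z_*)^2)$. Evaluating the integral gives Yoccoz's estimate (compare \cite{dFdM})
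\begin{equation}\label{yoccoz}
\Delta_j\asymp\min\{j+1,k-j\}^{-2},\qquad0\le j<k.
\end{equation}
Thus $\sum_{i<k}1/b_{i+1}\asymp k^3$. Now (\ref{var}) with $j=a$ and (\ref{outer}) give $k^3|\dot\mu|\le C\eps k$. By (\ref{yoccoz}) this proves the claim.

\emph{Step 3: $|\dot\Delta_j|\le C\eps\Delta_j$.} Every numerator in (\ref{var}) is now $O(\eps\Delta_i)$. This settles $j=0$. For $j\ge k$, subtract (\ref{var}) from the same formula for $a$ and use (\ref{outer}). We get $|\dot z_j|\le C\eps z_j$, which suffices because $z_{j+1}\ge2z_j$. For $1\le j<k$, summing either from $0$ or from $k$ gives
$$|\dot z_j|\le C\eps\Delta_j\min\{j,k-j+1\}\le C\eps\sqrt{\Delta_j}.$$
Also $|F_s'(z_j)-1|\le C|z_j-z_*|\le C\sqrt{\Delta_j}$. The claim follows from
$$\dot\Delta_j=(F_s'(z_j)-1)\dot z_j+\dot\mu+E(z_j).$$
Integration in $s$ proves the first formula of the lemma.

\emph{Step 4: the derivatives.} Put $u_i=z_{i-1}/z_i$ and $\omega(u)=\ell(1-u)/(1-u^\ell)$. The total variation of $\log\varphi'$ is at most $\eps$. So for $s=0$ and $s=1$,
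$$b_j=\frac{\Delta_{j-1}}{\Delta_0}\prod_{i=1}^{j-1}\frac{F_s'(z_i)\Delta_{i-1}}{\Delta_i}=e^{O(\eps)}\frac{\Delta_{j-1}}{\Delta_0}\prod_{i=1}^{j-1}\omega(u_i).$$
By Step 3, both $u_i$ and $1-u_i$ change by a factor $e^{O(\eps)}$ between $s=0$ and $s=1$. The sums $\sum_{i\le k}(1-u_i)$ and $\sum_{i>k}u_i$ are bounded, the second because $u_i\le Cz_{i-1}^{1-\ell}$. Since $\log\omega$ is Lipschitz on $[0,1]$, the product changes by a factor $e^{O(\eps)}$.
\end{proof}

\begin{lem}\label{size}
For large $x$, uniformly in $a$,
$$W_n=\ell^{-a}x+O(1),\qquad Y_n=(1+\ell^{-1}+\dots+\ell^{1-a})x+O(1),$$
$$J_n=\log\min\{\ell^a,x\}+O(1),\qquad J_n\ge\log\ell+\log(1-e^{-x/\ell}).$$
If $\ell>1$, then also $X_n'\le C$, $W_n'\ge c/(a^3x)$ and $\Pi_{n,j}\ge Z_{n,j}-Z_{n,j-1}\ge c/a^2$.
\end{lem}
\begin{proof}
Convexity gives $\Pi_{n,j}\ge Z_{n,j}-Z_{n,j-1}$. From $\gamma Z_{n,a-1}^\ell\le Z_n$ we get $Z_{n,a-1}/Z_n\le e^{-x/\ell}$. This proves the lower bound for $J_n$. The rest is immediate if $\ell=1$ or $a=1$.

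Otherwise use the orbit of $F_0(z)=z_1+z^\ell$ from the previous proof, for which $\gamma=z_1^{\ell-1}$ and $e^x=z_a^{\ell-1}$. For $j\ge1$ we have $z_j\ge z_1\ge c$, so $\log z_{j+1}=\ell\log z_j+O(1)$. Hence $\log\gamma=\ell^{1-a}x+O(1)$, which gives the formulas for $W_n$ and $Y_n$. Next,
$$\frac{\Pi_n}{Z_n}=\frac{z_1b_k}{z_k}\prod_{j=k+1}^a\ell\Big(1-\frac{z_1}{z_j}\Big)\asymp\ell^{a-k},\qquad x\asymp\ell^{a-k}\log z_k.$$
Either $k=1$ or $\log z_k\asymp1$, and in both cases $\ell^{a-k}\asymp\min\{\ell^a,x\}$. The bound $c/a^2$ follows from (\ref{yoccoz}) and the growth of the $\Delta_j$ for $j\ge k$. The bound on $X_n'$ is Lemma \ref{passage} applied to $F=P$ with a nearby parameter. Finally,
$$\frac1{\ell W_n'}=\frac{d\log z_a}{d\log z_1}=\frac{\Pi_n}{Z_n}\sum_{j=1}^a\frac1{\Pi_{n,j}}\le Cxa^3.$$
\end{proof}

\subsection{Asymptotics of the return maps}
Let $\kappa_n$ be $\kappa_+$ for $n$ even and $\kappa_-$ for $n$ odd. Define
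$$\lambda_n=\kappa_nr_n^{\ell_n},\qquad D_n=Df^{q_{n+1}-1}(v),\qquad x_n=\log\frac{D_n\lambda_n}{r_n},\qquad\eps_n=\sup_{k\ge n-1}\alpha_k.$$
We write $A\approx B$ for $A=Be^{O(\eps_n)}$. Model functions of level $n$ without an argument are evaluated at $x_n$.

Choose $N$ so that, for all $n\ge N$, the scaling $\alpha_n$ is below a small uniform constant and $f$ is a pure power on $B_n$. Then $\lambda_n=|f(B_n)|$. By Proposition \ref{deg}, one $N$ works in a neighborhood of $f$.

\begin{prop}\label{ren}
For $n\ge N$ we have $x_n\ge m_n-C$. For $n>N$,
\begin{enumerate}
\item $x_{n+1}=X_n(x_n)+W_{n-1}(x_{n-1})+O(\eps_n)$,
\item $m_{n+1}=Y_n(x_n)/\ell_{n+1}+W_{n-1}(x_{n-1})+O(\eps_n)$,
\item $\lambda_{n+1}/\lambda_n\approx e^{-Y_n(x_n)}$,
\item the intervals (\ref{split}) satisfy
$$\frac{r_{n+2}}{r_n}\approx\frac{\alpha_{n+2}}{Z_n},\qquad\frac{|H_j|}{r_n}\approx\frac{Z_{n,j}-Z_{n,j-1}}{Z_n},\qquad\frac{|I_j|}{r_n}\approx\frac{\alpha_{n+1}\Pi_{n,j}}{\ell_n\Pi_n}.$$
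\end{enumerate}
\end{prop}
\begin{proof}
Let $n\ge N$ and $a=a_n$. On $B_n$ use the distance to $U$ as coordinate. Let $z_0=0$, let $z_j\in I_j$ be the point $f^{jq_{n+1}}(U)$, and put $w_n=z_1$. The map $g=f^{-(q_{n+1}-1)}$ sends $z_1$ to $v$. By Lemma \ref{dist}, $|Dg|\approx1/D_n$ on $B_n$. Since $g(U_{q_n})=f(H_a)\subset f(B_n)$, the same lemma gives $r_n/D_n\le C\alpha_n\lambda_n$. Thus $x_n\ge m_n-C$, and $x_n$ is large.

By Lemma \ref{dist} again, each bridge in (\ref{split}) has length $O(\eps_n)$ relative to the adjacent gaps. So
\begin{equation}\label{R0}
z_a\approx r_n,\qquad|H_j|\approx z_j-z_{j-1},\qquad\alpha_{n+2}\approx r_{n+2}/w_n.
\end{equation}
On $[0,z_{a-1}]$ the return map $f^{q_{n+1}}=g^{-1}\circ f$ has the form $\varphi(z^{\ell_n})$ with $\varphi'(0)=\kappa_nD_n$. Lemma \ref{passage} applies with $x=x_n$ and $\eps=C\eps_n$; for $a=1$ its conclusion is trivial. We obtain the first two formulas of point 4, together with
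\begin{equation}\label{R1}
w_n\approx r_n/Z_n,\qquad Df^{jq_{n+1}-1}(v)\approx D_n\Pi_{n,j}.
\end{equation}
The map $g$ sends $[0,w_n]$ onto $f(B_{n+1})$. Hence
\begin{equation}\label{R2}
w_n\approx D_n\lambda_{n+1}.
\end{equation}
With (\ref{R1}) this proves point 3, also for $n=N$.

Now let $n>N$. Applying point 3 twice,
\begin{equation}\label{R3}
\log(r_{n-1}/r_{n+1})=(Y_n+Y_{n-1})/\ell_{n+1}+O(\eps_n).
\end{equation}
Since $\alpha_{n+1}\approx Z_{n-1}r_{n+1}/r_{n-1}$, point 2 follows.

The interval $f(B_n)$ lies in $f^{-(q_n-1)}(B_{n-1})$. Therefore $Df^{q_n}(z_a)\approx D_{n-1}\ell_n\lambda_n/r_n$. By the chain rule and (\ref{R1}),
\begin{equation}\label{R4}
D_{n+1}\approx D_n\Pi_n\cdot D_{n-1}\ell_n\lambda_n/r_n=\ell_n\Pi_ne^{x_n}D_{n-1}.
\end{equation}
By definition,
$$x_{n+1}-x_{n-1}=\log(D_{n+1}/D_{n-1})+(\ell_{n+1}-1)\log(r_{n+1}/r_{n-1}).$$
Inserting (\ref{R3}) and (\ref{R4}) gives point 1.

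Finally, Lemma \ref{dist} and (\ref{R1}) give $|I_j|\approx r_{n+1}D_n\Pi_{n,j}/D_{n+1}$. By (\ref{R2}) and (\ref{R0}) at level $n-1$ we have $D_{n-1}\lambda_n\approx r_{n+1}/\alpha_{n+1}$. With (\ref{R4}) this proves the last formula.
\end{proof}

\begin{cor}\label{growth}
For $n\ge k>N+1$ we have $m_n=x_n+O(\log x_n)$, $x_n\ge c(x_k+n-k)$ and $\eps_{n+1}\le e^{-cx_n}$. If $\sigma>1$, then $x_n\ge ce^{c(n-k)}x_k$.
\end{cor}
\begin{proof}
By point 1 and Lemma \ref{size}, $x_n\ge p_*x_{n-1}-C$. Points 1 and 2 then give $m_n=x_n-J_{n-1}+O(1)=x_n+O(\log x_n)$. Moreover $\Psi_n=x_n+W_{n-1}(x_{n-1})$ is comparable to $x_n$. By (\ref{balance}),
\begin{equation}\label{psi}
\Psi_{n+1}-\Psi_n=(\sigma-1)Y_n+J_n+O(\eps_n).
\end{equation}
If $\sigma>1$, this is at least $c\Psi_n$. If $\sigma=1$, both exponents exceed one, and it is at least $c$ by Lemma \ref{size}. The statements follow.
\end{proof}

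\subsection{Large flat intervals}
The following family will show that the invariants are not constant. For $t=(t_+,t_-)\in[0,1]^2$ choose $\psi_t$, continuously in $t$, so that the map $f_{L,t}$ given by $(L,\psi_t)$ is a pure power on fixed neighborhoods of $0$ and $1$, with $\kappa_\pm=Le^{t_\pm}$. Uniform constants do not depend on $t$ or on $L\ge2$.

\begin{lem}\label{large}
For $f_{L,t}$, as $L\to\infty$ and uniformly in $t$, we have $\sup_n\alpha_n\to0$ and
$$x_0=\log L+t_+,\qquad x_1=X_0(x_0)-\log\ell_++(t_--t_+)/\ell_-+o(1).$$
Proposition \ref{ren} holds with $N=0$, and Corollary \ref{growth} holds for all $n\ge k\ge0$.
\end{lem}
\begin{proof}
For fixed $k$, the components of the complement of $U_0\cup\dots\cup U_k$ adjacent to $U_k$ have length $o(|U_k|)$. This is clear for $k=0$. It passes from $k$ to $k+1$ because $f^{-1}$ is uniformly quasisymmetric on $(v,v+L)$. Thus $\delta_3\to0$, and $\alpha_n\to0$ for each fixed $n$. Proposition \ref{deg} with $N=3$ now gives $\sup_n\alpha_n\to0$.

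The intervals $B_1$, $B_2$ and $[0,z_{a_0-1}]$ have images of length at most one. For large $L$ they therefore lie where $f$ is a pure power. So (\ref{R0}), (\ref{R1}) and (\ref{R2}) hold at level $0$, in the coordinate of $[0,1]$, with $g=\mathrm{id}$, $D_0=r_0=1$ and $x_0=\log\kappa_+$. The rest of the proof of Proposition \ref{ren} is unchanged.

Up to factors tending to one, we get $D_1=\Pi_0$, $\lambda_1=1/Z_0$ and $\alpha_1=r_1=(\kappa_-Z_0)^{-1/\ell_-}$. This gives the formula for $x_1$. Together with $\alpha_0=1/L$, it also gives the first cases of Corollary \ref{growth}.
\end{proof}

\section{Proofs of the Main Theorems}
From now on constants may depend on the maps. A \emph{pseudo-orbit} is a real sequence which satisfies (\ref{model}) up to errors $O(e^{-cn})$. By Proposition \ref{ren} and Corollary \ref{growth}, $x(f)=(x_n)$ is a pseudo-orbit, with constants locally uniform in $f$.

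For two pseudo-orbits $x,\tilde x$ put $d_n=\tilde x_n-x_n$. Then
$$d_{n+1}=p_nd_n+s_{n-1}d_{n-1}+e_n,\qquad e_n=O(e^{-cn}),$$
where $p_n$ and $s_n$ are the means of $X_n'$ and $W_n'$ between $x_n$ and $\tilde x_n$. Put $E_n=\sum_{k\ge n}|e_k|$. We say that $\tilde x$ is \emph{ahead} of $x$ if $\liminf d_n>0$.

\begin{lem}\label{tri}
The pseudo-orbit $\tilde x$ is ahead of $x$ if and only if, for some $n$,
\begin{equation}\label{ahead}
d_{n-1}>0\quad\text{and}\quad d_n>2E_n/p_*.
\end{equation}
In that case, if $\sigma>1$, then $d_n$ grows at least exponentially. If neither pseudo-orbit is ahead of the other, then $d_n$ and $p_nd_n$ tend to zero exponentially fast.
\end{lem}
\begin{proof}
Condition (\ref{ahead}) is clearly necessary. Assume it, and put $S_k=d_k+s_{k-1}d_{k-1}$. As long as $d_{k-1},d_k>0$, (\ref{mono}) gives
$$S_{k+1}\ge S_k+(\sigma-1)d_k-|e_k|,\qquad d_{k+1}\ge p_*S_k-|e_k|.$$
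By induction, $d_{k+1}\ge p_*(d_n-E_n)-E_n>0$ for all $k\ge n$. For $\sigma>1$ the same two inequalities give exponential growth.

Suppose now that (\ref{ahead}) fails at all times for both $d$ and $-d$. For every $n$, either $d_nd_{n+1}\le0$ or $|d_{n+1}|\le2E_{n+1}/p_*$. In both cases
\begin{equation}\label{alt}
|d_{n+1}|+p_n|d_n|\le|d_{n-1}|+CE_n.
\end{equation}
Let $\nu\in(0,1)$ solve $\nu^{-1}-\nu=p_*$. Then
$$|d_{n+1}|+\nu^{-1}|d_n|\le\nu\big(|d_n|+\nu^{-1}|d_{n-1}|\big)+CE_n.$$
So $d_n$ decays exponentially, and by (\ref{alt}) so does $p_nd_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{The invariant.} Let $\xi^\tau$ be the solution of (\ref{model}) with $\xi_0=\xi_1=\tau$. By Lemma \ref{tri}, $\xi^{\tau'}$ is ahead of $\xi^\tau$ whenever $\tau'>\tau$. For fixed $n$ we have $\xi^\tau_n\to\pm\infty$ as $\tau\to\pm\infty$. By (\ref{ahead}), the set of $\tau$ for which $\xi^\tau$ is ahead of $x(f)$ is open and non-empty. The same holds for the set where $x(f)$ is ahead of $\xi^\tau$. These sets are disjoint, so some $\tau$ lies in neither. For this $\tau$, the difference $x_n-\xi_n^\tau$ tends to zero exponentially, and $\tau$ is unique with this property. We define $G(f)=\tau$.

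Each $x_n$ is continuous in $f$, and the bounds on $E_n$ are locally uniform. Using (\ref{ahead}) with $n$ large, we see that the conditions $G(f)<\tau$ and $G(f)>\tau$ are open. So $G$ is continuous. By Lemma \ref{large} and (\ref{ahead}), $G(f_{L,t})\to\infty$ as $L\to\infty$. Since $\W$ is connected, the image of $G$ is an interval unbounded from above.

\emph{Different invariants.} If $G(\tilde f)>G(f)$, then $\liminf d_n>0$. Recall that $Y_n'\ge1$ and $W_n'>0$. Points 2 and 3 of Proposition \ref{ren} give $\liminf(\tilde m_n-m_n)>0$ and $\tilde\lambda_n/\lambda_n\to0$. The endpoints of $f(B_n)$ lie in $K_f$. So conditions 2, 3 and 4 of the theorem all fail.

\emph{Equal invariants.} If $G(\tilde f)=G(f)$, Lemma \ref{tri} gives $X_n(\tilde x_n)-X_n(x_n)=O(e^{-cn})$. In
$$X_n=J_n+(x+\log Z_n)/\ell_{n+1}$$
all three summands are non-decreasing. Hence the increments of $x$, $J_n$, $\log Z_n$, $\log\Pi_n$, $Y_n$ and $W_n$ between $x_n$ and $\tilde x_n$ are all $O(e^{-cn})$. By Proposition \ref{ren}, $\tilde m_n-m_n=O(e^{-cn})$. This proves condition 4.

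The increments of $\log\Pi_{n,j}$ and $\log(Z_{n,j}-Z_{n,j-1})$ are also $O(e^{-cn})$, uniformly in $j$. For $\ell_n>1$ this is Lemma \ref{passage} applied to $F=P$. For $\ell_n=1$ both functions equal $(j-1)x$, whose increment is at most that of $\log\Pi_n$.

For a bridge or gap $A$ put $u(A)=\log(|\tilde A|/|A|)$. Let $B$ be a bridge of level $n$, and let $A$ be one of the bridges or gaps into which it splits at the next level. Then
\begin{equation}\label{child}
|u(A)-u(B)|\le Ce^{-cn}.
\end{equation}
For $B=B_n$ this follows from point 4 of Proposition \ref{ren}. Lemma \ref{dist} transfers it to the preimages of $B_n$.

For $p\in K_f$ let $u(p)$ be the limit of $u(B)$ along the bridges containing $p$. By (\ref{child}) the convergence is uniform, so $u$ is continuous on $K_f$. If a gap $H$ appears in the splitting of level $n$, then $|u(H)-u(p)|\le Ce^{-cn}$ at both endpoints $p$ of $H$.

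Extend $e^u$ over each gap $H$ by affine interpolation plus a multiple of the tent function, chosen so that the integral over $H$ is $|\tilde H|$. This extension is positive on all but finitely many gaps. On those, take any positive Lipschitz extension with the same integral. We obtain a positive continuous function on the circle. Since $K_f$ and $K_{\tilde f}$ have measure zero, a primitive of it agrees with $h$ on $K_f$. This proves conditions 2 and 3.
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{The invariants.} By Lemma \ref{size} and Corollary \ref{growth}, $x_n$ grows exponentially, $x_{n+1}\asymp x_n$ and $\eps_n\le e^{-cx_n}$. The model can be solved backwards:
$$\xi_{n-1}=W_{n-1}^{-1}\big(\xi_{n+1}-X_n(\xi_n)\big).$$
As long as the points involved stay within distance one of $x(f)$, the step from $(\xi_n,\xi_{n+1})$ to $(\xi_{n-1},\xi_n)$ has Lipschitz constant at most $A_n=Ca_{n-1}^3x_n$, by Lemma \ref{size}. The arithmetic condition gives
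\begin{equation}\label{back}
\sum_{N<k\le n}\log A_k=O\Big(n\log x_n+\sum_{k<n}\log a_k\Big)=o(x_n).
\end{equation}
Let $\xi^{(k)}$ be the solution of (\ref{model}) which agrees with $x(f)$ at the times $k$ and $k+1$. Take $n_0$ large. By backward induction, for $n_0\le n\le k$ its distance to $x(f)$ at the times $n,n+1$ is at most
$$C\sum_{j>n}\eps_jA_{n+1}\cdots A_j\le e^{-cx_n}.$$
In the same way, $\xi^{(k+1)}$ and $\xi^{(k)}$ differ by at most $e^{-cx_k}$ at the times $n_0,n_0+1$. So $\xi^{(k)}$ converges, locally uniformly in $f$, to a solution $\xi$ with $|x_n-\xi_n|\le e^{-cx_n}$ for $n\ge n_0$. By (\ref{back}), no other solution satisfies such a bound for all large $n$, whatever the value of $c>0$. We define $\Theta(f)=(\xi_0,\xi_1)$. This map is continuous.

For $f_{L,t}$ with $L$ large we have $x_n\ge ce^{cn}\log L$. We may therefore take $n_0=0$, and $\Theta(f_{L,t})=(x_0,x_1)+o(1)$. Apply the homeomorphism of the plane
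$$(\xi_0,\xi_1)\mapsto\big(\xi_0-\log L,\ \xi_0-\log L+\ell_-(\xi_1-X_0(\xi_0)+\log\ell_+)\big).$$
By Lemma \ref{large} and the bound $X_0'\le C$, it sends $\Theta(f_{L,t})$ to $t+o(1)$, uniformly on $[0,1]^2$. By Brouwer's theorem the image of $\Theta$ contains an open set.

\emph{Sufficiency.} If $\Theta(f)=\Theta(\tilde f)$, then $d_n=O(e^{-cx_n})$. Since $X_n'\le C$, the proof of (\ref{child}) now gives the bound $Ce^{-cx_n}$. By Lemma \ref{size}, all ratios in point 4 of Proposition \ref{ren} are at least $a_n^{-2}e^{-Cx_n}$. So every gap which appears in the splitting of level $n$ has length at least
$$c\exp\Big(-C\sum_{N<k\le n}(x_k+\log a_k)\Big)\ge e^{-Cx_n}.$$
Let $p,p'\in K_f$ be close, and let $n$ be the last level at which they lie in the same bridge. Such a gap separates them. Hence
$$|u(p)-u(p')|\le Ce^{-cx_n}\le C|p-p'|^\beta$$
for some $\beta>0$. Likewise $|u(H)-u(p)|\le C|H|^\beta$ at the endpoints of each gap $H$. The extension of $e^u$ built above is therefore $\beta$-H\"older.

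\emph{Necessity.} Let $h$ extend to a $C^{1+\beta}$ diffeomorphism. By Theorem A, $d_n\to0$. We have $\log(\tilde\lambda_n/\lambda_n)=\log Dh(v)+O(\lambda_n^\beta)$ and $\lambda_n\le e^{-cx_n}$. Point 3 of Proposition \ref{ren} gives
$$|d_n|\le|Y_n(\tilde x_n)-Y_n(x_n)|\le Ce^{-cx_n}.$$
By the uniqueness of $\xi$, $\Theta(f)=\Theta(\tilde f)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\sigma=1$. By (\ref{psi}) and Lemma \ref{size}, $\Psi_{n+1}-\Psi_n\asymp\min\{a_n,\log\Psi_n\}$. Thus $cn\le\Psi_n\le Cn\log n$, and $\log\Psi_n\asymp\log n$. Since $m_n\asymp\Psi_n$, the first statement follows by summation.

Let $\sigma>1$. Suppose that an eventually positive sequence $y_n$ satisfies (\ref{linear}) up to factors $1+\eta_n$, with $\sum|\eta_n|<\infty$. We claim that $R_n=y_n/\Lambda_n$ has a limit in $(0,\infty)$. Indeed, $R_{n+1}/(1+\eta_n)$ is a convex combination of $R_n$ and $R_{n-1}$. The weight of $R_n$ is at least $c$, because $\Lambda_n\ge p_*\Lambda_{n-1}$. So $R_n\asymp1$ and
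$$|R_{n+1}-R_n|\le(1-c)|R_n-R_{n-1}|+C|\eta_n|,$$
which proves the claim.

By Lemma \ref{size} and Proposition \ref{ren}, $x_n$ satisfies (\ref{linear}) with additive error $O(\log x_n)$. It grows at least exponentially, so the claim applies. Since $m_n/x_n\to1$, the limit $G_u(f)$ exists in $(0,\infty)$. In particular $\tilde x_n\asymp x_n$ for any two maps. By Lemma \ref{size}, $d_n$ then satisfies (\ref{linear}) with additive error $O(1)$.

If $G(\tilde f)=G(f)$, then $d_n\to0$ and $G_u(\tilde f)=G_u(f)$. If $G(\tilde f)>G(f)$, then $d_n$ grows at least exponentially by Lemma \ref{tri}. The claim applied to $d_n$ gives $G_u(\tilde f)>G_u(f)$. Finally, Lemma \ref{size} and point 3 of Proposition \ref{ren} give
$$\frac{\log\tilde\lambda_n}{\log\lambda_n}\longrightarrow\frac{G_u(\tilde f)}{G_u(f)}.$$
If this limit differs from one, then $h$ or $h^{-1}$ fails to be H\"older with exponents close to one. If it equals one, $h$ is bi-Lipschitz by Theorem A.
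\end{proof}

\begin{thebibliography}{99}
\bibitem{dFdM} E. de Faria, W. de Melo, \emph{Rigidity of critical circle mappings I}, J. Eur. Math. Soc. 1 (1999).
\bibitem{dMvS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.
\bibitem{G} J. Graczyk, \emph{Dynamics of circle maps with flat spots}, Fund. Math. 209 (2010).
\bibitem{GJSTV} J. Graczyk, L. B. Jonker, G. \'Swi\k{a}tek, F. M. Tangerman, J. J. P. Veerman, \emph{Differentiable circle maps with a flat interval}, Comm. Math. Phys. 173 (1995).
\bibitem{GMdM} P. Guarino, M. Martens, W. de Melo, \emph{Rigidity of critical circle maps}, Duke Math. J. 167 (2018).
\bibitem{KT} K. Khanin, A. Teplinsky, \emph{Robust rigidity for circle diffeomorphisms with singularities}, Invent. Math. 169 (2007).
\bibitem{LM} M. Lyubich, J. Milnor, \emph{The Fibonacci unimodal map}, J. Amer. Math. Soc. 6 (1993).
\bibitem{MP} M. Martens, L. Palmisano, \emph{Invariant manifolds for non-differentiable operators}, arXiv:1704.06328.
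\bibitem{MPW} M. Martens, L. Palmisano, B. Winckler, \emph{The rigidity conjecture}, arXiv:1612.08939.
\bibitem{MSMM} M. Martens, S. van Strien, W. de Melo, P. Mendes, \emph{On Cherry flows}, Ergodic Theory Dynam. Systems 10 (1990).
\bibitem{P} L. Palmisano, \emph{A phase transition for circle maps and Cherry flows}, Comm. Math. Phys. 321 (2013).
\bibitem{PT} L. Palmisano, B. Tangue, \emph{A phase transition for circle maps with a flat spot and different critical exponents}, arXiv:1907.10909.
\bibitem{T1} B. Tangue Ndawa, \emph{Rigidity of Fibonacci circle maps with a flat piece and different critical exponents}, arXiv:2103.02347.
\bibitem{T2} B. Tangue Ndawa, \emph{Cherry maps with different critical exponents: bifurcation of geometry}, arXiv:2107.06105.
\bibitem{TO} B. Tangue Ndawa, C. Ogouyandjou, \emph{$C^1$-diffeomorphism class of some circle maps with a flat interval}, arXiv:2410.09442.
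\bibitem{VT} J. J. P. Veerman, F. M. Tangerman, \emph{Scalings in circle maps I}, Comm. Math. Phys. 134 (1990).
\end{thebibliography}

\end{document}
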